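\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{step}{Step}

\newcommand{\sN}{\mathsf{N}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sW}{\mathsf{W}}

\title{Plane Spanners of Degree 4 with Stretch Factor Below 11.03}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A straight-line graph on a finite planar point set is a $t$-\emph{spanner} if it joins every two points by a path at most $t$ times as long as the segment between them. It is \emph{plane} if no two of its edges cross.

Bonichon, Kanj, Perkovi\'c and Xia proved that every point set has a plane spanner of maximum degree 4. The best stretch factor known for this degree is 20, due to Kanj, Perkovi\'c and T\"urko\u{g}lu. We lower it to $9\sqrt6/2<11.03$. The spanner is obtained in $O(n\log n)$ time from the Delaunay triangulation defined by an obtuse triangle, and the point set need not be in general position. We do not settle whether degree 3 is always possible.
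\end{abstract}

\section{Introduction}

Let $P$ be a set of $n$ points in the plane, and let $H$ be a graph on $P$ whose edges are straight segments weighted by their Euclidean lengths. We call $H$ a $t$-\emph{spanner} if $d_H(p,q)\le t\,|pq|$ for all $p,q\in P$, where $d_H$ is the shortest-path distance in $H$. The number $t$ is the \emph{stretch factor}. We call $H$ \emph{plane} if its edges meet only in common endpoints and no edge passes through a third point of $P$.

We study the following question: \emph{how small a stretch factor can be guaranteed for a plane spanner of very small maximum degree?} It is one of several questions on plane spanners surveyed by Bose and Smid~\cite{BS13}.

If the degree is unrestricted, Delaunay triangulations give good answers. Chew~\cite{Che89} showed that the one defined by an equilateral triangle is a 2-spanner, and Xia~\cite{Xia13} showed that the classical one is a $1.998$-spanner. If crossings are allowed, Das and Heffernan~\cite{DH96} achieve a constant stretch factor with degree 3. Degree 2 is not enough, as a square grid shows.

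Bose, Gudmundsson and Smid~\cite{BGS05} were the first to obtain planarity and bounded degree together. Later work reduced the degree to 6~\cite{BGHP10}, and Bonichon, Kanj, Perkovi\'c and Xia~\cite{BKPX14} reduced it to 4; see Table~\ref{ta:history}. Their stretch factor was about $112676$, and $156.82$ in the journal version~\cite{BKPX15}. Kanj, Perkovi\'c and T\"urko\u{g}lu~\cite{KPT17} then gave a different degree-4 construction with stretch factor 20, which to our knowledge has not been improved. Dumitrescu and Ghosh~\cite{DG16} proved a lower bound of $2.1755$ for degree 4. Plane spanners of degree 3 are known only for special inputs, such as grids and points in convex position~\cite{BBD17,KPT17}.

\begin{table}[ht]
\centering
\begin{tabular}{lrr}
\textbf{Paper} & \textbf{Degree} & \textbf{Stretch factor}\\ \hline
Bose, Gudmundsson and Smid~\cite{BGS05} & 27 & $8.27$\\
Kanj and Perkovi\'c~\cite{KP08} & 14 & $2.91$\\
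Bonichon, Gavoille, Hanusse and Perkovi\'c~\cite{BGHP10} & 6 & $6$\\
Bonichon, Kanj, Perkovi\'c and Xia~\cite{BKPX14} & 4 & $112676$\\
Bonichon, Kanj, Perkovi\'c and Xia~\cite{BKPX15} & 4 & $156.82$\\
Kanj, Perkovi\'c and T\"urko\u{g}lu~\cite{KPT17} & 4 & $20$\\
\textbf{This paper} & \textbf{4} & $\mathbf{11.03}$\\ \hline
\end{tabular}
\caption{Plane spanners of bounded degree. The first two rows use the bound of~\cite{Xia13}.}
\label{ta:history}
\end{table}

In this paper we prove that every finite point set has a plane spanner of maximum degree 4 and stretch factor $9\sqrt6/2<11.03$ (Theorem~\ref{th:main}).

The outline of our construction is that of~\cite{KPT17}. We start from a triangle-distance Delaunay triangulation, favor one of its three edge colors, and select edges of the other two colors greedily. We also use their idea of adding shortcuts so that a recursion of unbounded depth produces only monotone paths. Anchors, canonical edges, the shortcut of Step~\ref{st:blue}, and the charging of edges to cones go back to~\cite{BGHP10,BKPX14}.

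The improvement comes from three changes. First, every edge of the two other colors takes part in the greedy selection, and an edge that cannot be selected may be replaced by its neighbor, which borrows an empty cone. Second, we bound each detour by a \emph{linear} function of the edge it replaces, so that the bounds add up without loss along a path. Third, the resulting estimate depends strongly on direction, and we balance it by using an isosceles triangle with apex angle $\arccos(-1/3)\approx109.5^\circ$ in place of the equilateral one.

Section~\ref{se:prelim} defines the triangulation and Section~\ref{se:fans} describes its local structure. In Section~\ref{se:construction} we construct the spanner and show that it is plane and has maximum degree 4. Section~\ref{se:stretch} bounds its stretch factor.

\section{Preliminaries}
\label{se:prelim}

Fix unit vectors $e_1,e_2$, in counterclockwise order, with $\langle e_1,e_2\rangle=1/3$. We write $(x,y)$ for $xe_1+ye_2$. Its Euclidean length satisfies
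\[
|(x,y)|^2=x^2+y^2+\tfrac23xy,\qquad |(x,y)|\le\|(x,y)\|_1:=|x|+|y|.
\]
The \emph{height} of $(x,y)$ is $h=y-x$. We rotate the pair $e_1,e_2$ so that no two points of $P$ agree in $x$, in $y$, or in $h$. Only finitely many rotations fail, so this places no restriction on $P$.

We write $u\prec v$ if $x(u)<x(v)$ and $y(u)<y(v)$. A path is \emph{monotone} if its vertices increase in the order $\prec$ from one end to the other. A monotone path between $u$ and $v$ has length at most $\|v-u\|_1$.

Each point is the apex of six open cones. In counterclockwise order, and in coordinates relative to the apex, they are
\[
\begin{array}{lll}
R^+:\ 0<y<x,\quad & G^-:\ 0<x<y,\quad & B^+:\ x<0<y,\\
R^-:\ x<y<0, & G^+:\ y<x<0, & B^-:\ y<0<x.
\end{array}
\]
Each $u\in P$ chooses a \emph{parent} in each of its cones $R^+,G^+,B^+$ that contains a point of $P$. The \emph{red} parent is the point of $R^+$ with the smallest $x$. The \emph{green} parent is the point of $G^+$ with the largest $y$. The \emph{blue} parent is the point of $B^+$ with the smallest $h$.

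Let $D$ be the graph with an edge $u\to w$, of the corresponding color, for every parent $w$ of $u$. We call $u$ the \emph{tail} and $w$ the \emph{head} of this edge. Red and green edges are called \emph{white}. The color and direction of an edge are determined by the cone in which it lies.

A linear map that takes our cones to six cones of angle $60^\circ$ takes $D$ to the half-$\Theta_6$-graph. That graph is the Delaunay triangulation for the equilateral-triangle distance. It is plane and can be computed in $O(n\log n)$ time~\cite{Che89,BGHI10}. Hence the same is true of $D$. This is the only outside result that we use.

The map $(x,y)\mapsto(-y,-x)$ is an isometry. It preserves heights and the color blue, exchanges red with green, and reverses $\prec$. \emph{We state definitions, steps and lemmas for red only. Their images under this reflection are always understood for green.}

Add three far-away points, called the red, green and blue \emph{roots}, so that each root lies in the positive cone of its color at every point of $P$. Join every point that lacks a parent of some color to the root of that color, and join the roots to each other. The resulting graph $D^+$ is plane, contains $D$, and has $n+3$ vertices and $3n+3$ edges. It is therefore a triangulation. Since a positive cone contains just one edge of $D^+$, we obtain the following.

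\begin{observation}
\label{ob:face}
If two edges of $D$ are consecutive around a vertex and lie in the same cone or in adjacent cones, then they bound a triangular face of $D$.
\end{observation}

The next lemma is the usual argument with the regions of Schnyder~\cite{Sch90}.

\begin{lemma}
\label{le:twopaths}
For any $p,q\in P$ there are two monochromatic directed paths in $D$, of different colors and possibly of length zero, that start at $p$ and at $q$ and end at the same vertex.
\end{lemma}

\begin{proof}
In $D^+$, follow the edges of each color from $p$ to the root of that color. The three paths lie in different cones of $p$, so they cut the outer triangle into three regions. If $q$ is on one of the paths, we are done. Otherwise $q$ is inside a region bounded by two of the paths and an outer edge. The path from $q$ in the third color ends at the third root, which is outside this region. By planarity it shares a vertex with one of the two bounding paths. That vertex is not a root, because the colors differ.
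\end{proof}

\section{Fans and canonical edges}
\label{se:fans}

The \emph{red fan} of $w$ is the sequence of points whose red parent is $w$, in counterclockwise order around $w$. Green fans are defined by reflection, so they are listed clockwise. In both cases the first member is the one angularly closest to the cone $B^+$. The \emph{blue fan} of $w$ is the sequence of points whose blue parent is $w$, in counterclockwise order. Note that the reflection reverses the order of a blue fan.

By Observation~\ref{ob:face}, two consecutive members of a fan of $w$ form a face with $w$. We say that this face \emph{belongs to} the fan, and we call the edge between the two members a \emph{canonical edge} of the fan. A face belongs to at most one fan, because at most one of its vertices is the head of two of its edges.

Whenever we consider the red fan $u_1,\dots,u_k$ of a point $w$, we write
\[
(X_i,Y_i)=w-u_i,\qquad\text{so that}\quad 0<Y_i<X_i.
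\]

\begin{observation}
\label{ob:red}
Let $u_1,\dots,u_k$ be the red fan of $w$, with $k\ge1$.
\begin{enumerate}[(a)]
\item As $i$ increases, $Y_i$ increases and $X_i-Y_i$ decreases.
\item If $X_i<X_{i+1}$, the canonical edge is the green edge $u_i\to u_{i+1}$. The blue fan of $u_i$ is empty, and $u_i$ is the last member of the green fan of $u_{i+1}$.
\item If $X_i>X_{i+1}$, the canonical edge is the blue edge $u_{i+1}\to u_i$. The green fan of $u_{i+1}$ is empty, and $u_{i+1}$ is the last member of the blue fan of $u_i$.
\item Suppose that $w$ has a green parent $z$. Then either $z$ is the last member of the blue fan of $u_k$, or $u_k$ immediately precedes $w$ in the green fan of $z$.
\end{enumerate}
\end{observation}

\begin{proof}
If $Y_j<Y_i$ and $X_j-Y_j<X_i-Y_i$, then $u_j$ lies in the cone $R^+$ of $u_i$. It has a smaller $x$ than $w$, which contradicts the choice of the red parent of $u_i$. This proves (a).

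By (a), $u_{i+1}$ lies in the cone $G^+$ of $u_i$ if $X_i<X_{i+1}$, and in its cone $B^-$ otherwise. This determines the canonical edge. In case (b), the face $u_iu_{i+1}w$ lies between the green and red edges out of $u_i$, so it covers the cone $B^-$ near $u_i$. At $u_{i+1}$ it lies between the edge from $u_i$ and the outgoing red edge, so $u_i$ is last in the green fan. In case (c), the face lies between the red and blue edges out of $u_{i+1}$, so it covers the cone $G^-$ near $u_{i+1}$. At $u_i$ it lies between the edge from $u_{i+1}$ and the outgoing red edge, so $u_{i+1}$ is last in the blue fan.

For (d), the points $u_k,w,z$ form a face by Observation~\ref{ob:face}. Since $h(z)<h(w)<h(u_k)$, the edge $u_kz$ lies in one of the cones $R^+,B^-,G^+$ of $u_k$. It is not in $R^+$, which contains the edge to $w$. If it is in $B^-$, then it is next to the red edge of $u_k$, and we have the first alternative. If it is in $G^+$, then $u_k\to w$ is a red canonical edge of the green fan of $z$. The reflected forms of (b) and (c) then give the second alternative.
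\end{proof}

\begin{observation}
\label{ob:blue}
Let $v_1,\dots,v_k$ be the blue fan of $w$. Then $v_1\prec\dots\prec v_k$. Every canonical edge of the fan is white, and its head is lower than its tail. If such an edge is red, then its tail has an empty green fan and is the first member of the red fan of its head.
\end{observation}

\begin{proof}
No member lies in the cone $B^+$ of another, since it is lower than $w$ and would be a better blue parent. So the members are ordered by $\prec$, and this is their counterclockwise order. An edge between comparable points is white, and every white edge points to its lower end. If $v_i\to v_{i+1}$ is red, the face $v_iv_{i+1}w$ lies between the red and blue edges out of $v_i$. At $v_{i+1}$ it lies between the edge from $v_i$ and the outgoing blue edge. The last claim follows.
\end{proof}

In particular, the tail of any white canonical edge is first or last in the corresponding fan of its head.

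\section{A plane graph of maximum degree 4}
\label{se:construction}

Every point $v$ has four \emph{slots}, $\sN(v),\sS(v),\sE(v),\sW(v)$. They correspond to the regions $B^+$, $B^-$, $R^+\cup G^-$ and $R^-\cup G^+$, in this order. The reflection exchanges $\sE$ with $\sW$. We build a graph $H$ in three steps and charge each of its edges to one slot at each end. An edge need not lie in the region of the slot that pays for it. A slot is \emph{taken} once it has been charged, and \emph{free} before that.

The \emph{size} of a white edge with displacement $(x,y)$ is $\max\{|x|,|y|\}$. Thus the red edge $u_i\to w$ has size $X_i$.

\begin{step}
\label{st:select}
Process all white edges, red and green together, in nondecreasing order of size. For a red edge $u\to w$, do the following.
\begin{enumerate}[(a)]
\item If $\sW(w)$ is taken, do nothing.
\item If $\sW(w)$ and $\sE(u)$ are free, \emph{select} $u\to w$ and charge it to these two slots.
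\item If $\sW(w)$ is free, $\sE(u)$ is taken, and $u$ has a predecessor $u'$ in the red fan of $w$, \emph{select} $u'\to w$ and charge it to $\sW(w)$ and $\sS(u')$.
\item If $\sW(w)$ is free, $\sE(u)$ is taken, and $u$ is first in the fan, call $u\to w$ \emph{blocked}.
\end{enumerate}
Put all selected edges in $H$.
\end{step}

In this step, $\sE(v)$ can be taken only by the red edge out of $v$ or by a green edge into $v$. So in cases (c) and (d) the green fan of $u$ has a selected edge. Each white fan has at most one selected edge.

\begin{observation}
\label{ob:select}
Suppose that the edge $u_s\to w$ of a red fan is selected while $u_t\to w$ is being processed.
\begin{enumerate}[(a)]
\item Every member with $X_l<X_t$ has a blocked edge, and hence is $u_1$.
\item If $s\ne t$, then $s=1$, $t=2$, $X_1<X_2$, and $\sE(u_2)$ is taken in Step~\ref{st:select}.
\item $X_s<X_l$ for all $l>s$.
\end{enumerate}
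\end{observation}

\begin{proof}
If $X_l<X_t$, then $u_l\to w$ was processed while $\sW(w)$ was free, and it left that slot free. So it was blocked, which proves (a). If $s\neq t$, case (c) of the step was applied, so $s=t-1$ and the green fan of $u_t$ is not empty. Observation~\ref{ob:red}(c) gives $X_s<X_t$, and then $s=1$ by (a). This proves (b). Part (c) follows from (a) and (b).
\end{proof}

\begin{definition}
If a red fan has a selected edge $u_s\to w$, its \emph{chain} consists of the members $u_j$ with $j\ge s$ and $X_j<X_l$ for all $l>j$. A fan without a selected edge has no chain.
\end{definition}

The chain begins with $u_s$ and ends with the last member $u_k$. Both $X_j$ and $Y_j$ increase along it. If $u_i$ and $u_j$ are consecutive on the chain, then
\begin{equation}
\label{eq:chain}
X_i<X_j<X_l\qquad\text{for all } i<l<j.
\end{equation}
So $u_i\to u_{i+1}$ is a green canonical edge. If $j>i+1$, then $u_j\to u_{j-1}$ is a blue canonical edge.

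\begin{step}
\label{st:white}
For each green canonical edge $u_i\to u_{i+1}$ of each red fan, do the following.
\begin{enumerate}[(a)]
\item If $u_i$ is on the chain and $u_{i+1}$ is not, add to $H$ the \emph{shortcut} from $u_i$ to the next member $u_j$ of the chain. Charge it to $\sS(u_i)$ and $\sE(u_j)$.
\item Otherwise, if $\sE(u_{i+1})$ was not taken in Step~\ref{st:select}, add $u_i\to u_{i+1}$ to $H$. Charge it to $\sS(u_i)$ and $\sE(u_{i+1})$.
\end{enumerate}
\end{step}

The highest member of a nonempty blue fan is its \emph{anchor}. A member of a blue fan is \emph{cut off} if it is the head of two canonical edges of that fan and neither of them was selected in Step~\ref{st:select}. The anchor is the head of no canonical edge of the fan. The first member, the last member, and the neighbors of a cut-off member are never cut off.

\begin{step}
\label{st:blue}
For each nonempty blue fan $v_1,\dots,v_k$ of a point $w$, do the following.
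\begin{enumerate}[(a)]
\item Add the edge from the anchor $v$ to $w$, and charge it to $\sN(v)$ and $\sS(w)$.
\item For each cut-off member $v_i$, add the \emph{shortcut} $v_{i-1}v_{i+1}$, and charge it to $\sE(v_{i-1})$ and $\sW(v_{i+1})$.
\item Add each unselected canonical edge whose head is not cut off. Charge it to the slot $\sN$ of its head, and to the slot $\sE$ of its tail if it is red, or $\sW$ if it is green.
\end{enumerate}
\end{step}

This completes the construction. An edge may be added in both Step~\ref{st:white} and Step~\ref{st:blue}. It is then charged twice, which only overestimates the degrees.

\begin{lemma}
\label{le:degree}
No slot is charged twice. Hence $H$ has maximum degree at most $4$.
\end{lemma}

\begin{proof}
The slot $\sN(v)$ is charged only in Step~\ref{st:blue}, for the one blue fan that contains $v$. Either $v$ is the anchor of this fan, or it is the head of exactly one unselected canonical edge of the fan. These cases exclude each other.

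If the blue fan of $v$ is not empty, $\sS(v)$ is charged for its anchor. Any other charge to $\sS(v)$ comes from Step~\ref{st:select}(c) or Step~\ref{st:white}, and then $v$ is the tail of a white canonical edge of a white fan. In that case the blue fan of $v$ is empty, and the corresponding face covers the cone $B^-$ near $v$. So the white fan and its canonical edge are unique. Step~\ref{st:white} makes at most one charge for this edge. If Step~\ref{st:select}(c) charged $\sS(v)$, then $v=u_1$, the member $u_2$ is on the chain, and $\sE(u_2)$ is taken, by Observation~\ref{ob:select}. So Step~\ref{st:white} makes no charge for it.

By symmetry it remains to consider $\sE(v)$. Step~\ref{st:select} charges it at most once. A later charge is of one of three kinds:
\begin{enumerate}[(i)]
\item in Step~\ref{st:white}(b), where $v$ is the head of a green canonical edge of a red fan;
\item in Step~\ref{st:white}(a), where $v$ is the tail of a blue canonical edge of a red fan;
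\item in Step~\ref{st:blue}, where $v$ is the tail of an unselected red canonical edge of a blue fan.
\end{enumerate}
In each case the face of the canonical edge is the face immediately counterclockwise from the red edge out of $v$. So at most one kind occurs, and it occurs once. Kind (i) occurs only if Step~\ref{st:select} left $\sE(v)$ free. In kinds (ii) and (iii), the green fan of $v$ is empty and the red edge out of $v$ is not selected, so again Step~\ref{st:select} left $\sE(v)$ free.
\end{proof}

\begin{lemma}
\label{le:plane}
The graph $H$ is plane.
\end{lemma}

\begin{proof}
Apart from the shortcuts, $H$ consists of edges of $D$: selected edges, white canonical edges, and edges from anchors.

Consider a shortcut $u_iu_j$ in the red fan of $w$, and let $i<l<j$. By~\eqref{eq:chain}, the ray from $w$ to $u_l$ meets the shortcut strictly before it reaches $u_l$. So the shortcut runs through the faces of the fan between $u_i$ and $u_j$, avoids all other vertices, and crosses only the edges $u_l\to w$ with $i<l<j$. These edges are not selected, because $l>i\ge s$. They are not canonical, because $u_l$ is neither first nor last in the fan. So they are not in $H$.

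Now consider a shortcut $v_{i-1}v_{i+1}$ in the blue fan of $w$. The member $v_i$ is lower than both of its neighbors, so the ray from $w$ to $v_i$ meets the shortcut strictly before $v_i$. The shortcut therefore runs through two faces of the fan and crosses only the edge $v_i\to w$. That edge is not in $H$, because $v_i$ is not the anchor.

Finally, different shortcuts run through different faces, so they do not cross each other.
\end{proof}

\section{Bounding the stretch factor}
\label{se:stretch}

We bound the distance in $H$ between the ends of each edge of $D$, and then add these bounds along the paths of Lemma~\ref{le:twopaths}. We begin with the blue edges whose tails are not cut off.

\begin{lemma}
\label{le:blue1}
Let $v$ be a member of the blue fan of $w$ that is not cut off, and write $v-w=(a,-b)$, so that $a,b>0$. Then $d_H(v,w)\le3a+3b$. Moreover, $d_H(v,w)\le 3a+b$ if $v$ is last in the fan, and $d_H(v,w)\le a+3b$ if $v$ is first.
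\end{lemma}

\begin{proof}
Let $v'$ be the anchor, with $v'-w=(a',-b')$. As $v'$ is the highest member, $a'+b'\le a+b$. The canonical edges and shortcuts in $H$ contain a monotone path between $v'$ and $v$. If $v$ does not precede $v'$ in the fan, then $a\ge a'$ and $b\le b'$, and
\[
d_H(v,w)\le (a'+b')+(a-a')+(b'-b)=a-b+2b'\le 3a+b .
\]
Symmetrically, if $v$ does not come after $v'$, then $d_H(v,w)\le a+3b$.
\end{proof}

\begin{definition}
A green canonical edge $u_i\to u_{i+1}$ of a red fan is \emph{exceptional} if Step~\ref{st:white}(a) applies to it, or if $u_{i+1}\to w$ is the selected edge of the fan.
\end{definition}

\begin{lemma}
\label{le:monotone}
The graph $H$ contains a monotone path
\begin{enumerate}[(a)]
\item between $w$ and each member of the chain of a white fan of $w$, and
\item between the ends of each white canonical edge of a white fan that is not exceptional.
\end{enumerate}
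\end{lemma}

\begin{proof}
We use induction on the $\|\cdot\|_1$-distance between the two points to be joined. At each distance we prove (a) before (b).

For (a), let $u_j$ be on the chain of the red fan of $w$. Start at $w$, take the selected edge to $u_s$, and follow the chain to $u_j$. This sequence of points is monotone. Each hop along the chain is either a shortcut of $H$ or a green canonical edge that is not exceptional. The ends of such an edge are at distance less than $\|w-u_j\|_1$, so by induction it can be replaced by a monotone path in $H$.

For (b), let $u_i\to u_{i+1}$ be a green canonical edge of a red fan that is not exceptional. If it is not added in Step~\ref{st:white}(b), then $\sE(u_{i+1})$ was taken in Step~\ref{st:select}. The red edge out of $u_{i+1}$ is not selected, so the green fan of $u_{i+1}$ has a selected edge. By Observation~\ref{ob:red}(b), $u_i$ is the last member of that fan, and hence is on its chain. Now apply (a).
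\end{proof}

\begin{lemma}
\label{le:walk}
Let $u_i$ and $u_j$ be members of a red fan, with $i\le j$. If no canonical edge of the fan between them is exceptional, then
\[
d_H(u_i,u_j)\le 3(X_i-X_j)+5(Y_j-Y_i).
\]
\end{lemma}

\begin{proof}
The right side telescopes, so we may assume $j=i+1$. Put $a=X_i-X_{i+1}$ and $b=Y_{i+1}-Y_i$. By Observation~\ref{ob:red}(a), $b>0$ and $a+b>0$. If $a>0$, then $u_{i+1}$ is last in the blue fan of $u_i$, and Lemma~\ref{le:blue1} gives the bound $3a+b\le 3a+5b$. If $a<0$, the canonical edge is green, and Lemma~\ref{le:monotone}(b) gives the bound $b-a=(3a+5b)-4(a+b)<3a+5b$.
\end{proof}

The next lemma is the main estimate.

\begin{lemma}
\label{le:red}
If $u\to w$ is a red edge with $w-u=(X,Y)$, then $d_H(u,w)\le 9X-3Y$.
\end{lemma}

\begin{proof}
Let $u_1,\dots,u_k$ be the red fan of $w$, and let $u=u_i$. If $u\to w$ is not blocked, then $\sW(w)$ is taken by the time its processing ends, either by an edge of this fan or by the green edge out of $w$. This gives three cases.

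\medskip\noindent
\emph{Case 1: $u\to w$ is blocked.} Then $i=1$, and the green fan of $u$ has a selected edge. Let $z^*\to u$ be the edge whose processing caused that selection. It was processed before $u\to w$, so its size is at most $X$. Let $z$ be the last member of the green fan of $u$, and write $z-u=(\xi,\eta)$ and $z^*-u=(\xi^*,\eta^*)$. The reflected form of Observation~\ref{ob:red}(a) gives
\[
\eta-\xi\le \eta^*-\xi^*<\eta^*\le X .
\]
Apply the reflected form of Observation~\ref{ob:red}(d) to the green fan of $u$ and the red parent $w$ of $u$. Since $u$ has no predecessor in the red fan of $w$, the point $w$ is the first member of the blue fan of $z$. In particular $\xi<X$, and so $\eta<2X$. The point $z$ is on the chain of the green fan of $u$. Lemmas~\ref{le:monotone}(a) and~\ref{le:blue1} now give
\[
d_H(u,w)\le(\xi+\eta)+(X-\xi)+3(\eta-Y)=X+4\eta-3Y<9X-3Y .
\]

\medskip\noindent
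\emph{Case 2: $u\to w$ is not blocked, and the fan has a selected edge $u_s\to w$.} Choose $j\ge i$ with $X_j$ smallest. We claim that $u_j$ is on the chain. This is clear if $i\ge s$. Suppose that $i<s$. Then $s\ge2$, so $u_s\to w$ was selected during its own processing, by Observation~\ref{ob:select}(b). None of the edges from $u_i,\dots,u_k$ to $w$ is blocked, so $j=s$ by Observation~\ref{ob:select}(a). This proves the claim.

No canonical edge between $u_i$ and $u_j$ is exceptional. Indeed, the members $u_i,\dots,u_{j-1}$ are not on the chain, since their $X$-values exceed $X_j$. So none of them is the tail of an edge treated in Step~\ref{st:white}(a), and none of them is $u_s$. Also, if $i<j$, the canonical edge between $u_{j-1}$ and $u_j$ is blue. By Lemmas~\ref{le:walk} and~\ref{le:monotone}(a), and since $Y_j<X_j\le X$,
\[
d_H(u,w)\le 3(X-X_j)+5(Y_j-Y)+(X_j+Y_j)\le 3X+4X_j-5Y\le 7X-5Y .
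\]

\medskip\noindent
\emph{Case 3: $u\to w$ is not blocked, and $\sW(w)$ is taken by the green edge $w\to z$.} Write $w-z=(\xi,\eta)$, so that $0<\xi<\eta$. The edge $w\to z$ is in $H$ and was processed before $u\to w$, so $\eta\le X$.

Suppose that $u_k$ is in the green fan of $z$. Then $X_k<\xi<\eta$, so $u_k\to w$ was processed before $w\to z$. It found $\sW(w)$ free and left it free, so it was blocked. Then $k=1$ and $u\to w$ is blocked, a contradiction. By Observation~\ref{ob:red}(d), $z$ is therefore the last member of the blue fan of $u_k$. In particular $Y_k<\eta$.

The red fan of $w$ has no selected edge, so it has no exceptional edge. We go from $u$ to $u_k$ by Lemma~\ref{le:walk}, then to $z$ by Lemma~\ref{le:blue1}, and then to $w$ directly:
\begin{align*}
d_H(u,w)&\le\big[3(X-X_k)+5(Y_k-Y)\big]+\big[3(X_k-\xi)+(\eta-Y_k)\big]+(\xi+\eta)\\
&=3X-2\xi+4Y_k+2\eta-5Y\ \le\ 3X+6\eta-5Y\ \le\ 9X-5Y .
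\end{align*}
In each case the bound is at most $9X-3Y$.
\end{proof}

\begin{lemma}
\label{le:blue2}
If $v\to w$ is a blue edge with $v-w=(a,-b)$, then
\[
d_H(v,w)\le\min\{9a+3b,\ 3a+9b\}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{le:blue1} we may assume that $v$ is cut off. Let $v'$ be its predecessor in the blue fan of $w$. Then $v'$ is not cut off, and $v'\to v$ is red. Write $v-v'=(X,Y)$. We have $v'-w=(a-X,-(b+Y))$, so $X<a$. By Lemmas~\ref{le:red} and~\ref{le:blue1},
\[
d_H(v,w)\le(9X-3Y)+3(a-X)+3(b+Y)=3a+3b+6X\le 9a+3b .
\]
The reflected argument uses the successor of $v$ and gives $3a+9b$.
\end{proof}

\begin{theorem}
\label{th:main}
For every finite set $P$ of points in the plane, $H$ is a plane spanner of maximum degree at most $4$ and stretch factor at most $9\sqrt6/2<11.03$.
\end{theorem}

\begin{proof}
Lemmas~\ref{le:degree} and~\ref{le:plane} give the degree bound and planarity. Define the linear functions
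\[
f_1(x,y)=9x-3y,\qquad f_2(x,y)=9x+9y .
\]
Let $p,q\in P$, and take the two paths of Lemma~\ref{le:twopaths}. Their colors differ. By reflecting, and by exchanging $p$ with $q$, we may assume that the path from $p$ is red. We obtain a walk from $p$ to $q$ that follows red edges forward and then edges of one other color backward.

Suppose that the other color is blue. A red edge followed forward has displacement $(X,Y)$, and its ends are at distance at most $f_1(X,Y)$ in $H$, by Lemma~\ref{le:red}. A blue edge followed backward has displacement $(a,-b)$, and its ends are at distance at most $f_1(a,-b)$, by Lemma~\ref{le:blue2}. By linearity, $d_H(p,q)\le f_1(q-p)$.

Suppose that the other color is green. Then every edge of the walk has a displacement $(x,y)$ with $x,y>0$. By Lemma~\ref{le:red} and its reflection, its ends are at distance at most $9\max\{x,y\}\le f_2(x,y)$ in $H$. So $d_H(p,q)\le f_2(q-p)$.

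It remains to compare $f_1$ and $f_2$ with the Euclidean length. Expanding $|(x,y)|^2=x^2+y^2+\frac23xy$ gives
\[
\tfrac{243}{2}\,|(x,y)|^2\;=\;f_1(x,y)^2+\tfrac92(3x+5y)^2\;=\;f_2(x,y)^2+\tfrac{81}{2}(x-y)^2 .
\]
Hence $d_H(p,q)\le\sqrt{243/2}\,|pq|=\frac{9\sqrt6}{2}\,|pq|$.
\end{proof}

\section{Conclusion}

We have lowered the stretch factor of plane spanners of maximum degree 4 from 20 to less than $11.03$. The construction takes $O(n\log n)$ time. After $D$ has been computed and its white edges sorted, each step is a linear scan. The rotation of Section~\ref{se:prelim} can be simulated by breaking ties as for an infinitesimal rotation.

The value $\langle e_1,e_2\rangle=1/3$ is used only at the end of the proof of Theorem~\ref{th:main}, where it gives $f_1$ and $f_2$ the same norm. For the equilateral triangle, that is for $\langle e_1,e_2\rangle=-1/2$, the same proof gives 18. The coefficient 9 comes from Cases 1 and 3 of Lemma~\ref{le:red}, in which the detour crosses a cyclically oriented face along a blue edge that may be missing from $H$. A better treatment of these faces is the natural way to reduce the bound further.

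Two questions remain open. The best possible stretch factor for degree 4 lies between $2.1755$~\cite{DG16} and $11.03$, and we do not know its value. More importantly, our result does not decide whether every point set has a plane spanner of maximum degree 3 with a constant stretch factor.

\end{document}
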